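\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cs}{$\mathrm{C}^*$}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[$\mathrm{C}^*$-algebras from Cantor minimal $\mathbb{Z}^2$-actions]{Classifiable $\mathrm{C}^*$-algebras from minimal $\mathbb{Z}^2$-actions on the Cantor set}
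\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B52, 46L35, 46L80}
\keywords{Cantor minimal systems, Elliott invariant, tiling spaces}

\begin{document}

\begin{abstract}
We determine which classifiable \Cs-algebras with finitely generated $K$-theory are crossed products of the Cantor set by a free minimal action of $\Z^2$. Besides the known restrictions there is exactly one more: the rank of $K_1$ cannot exceed the rank of $K_0$. The same proof shows that the hull of a primitive substitution tiling of the plane has non-negative Euler characteristic. The inequality has an arithmetic cause and fails without a finiteness assumption. In general $\rank K_1\le 2\rank K_0-2$, and systems built from real number fields show that this is sharp. The existence results come from a general construction. It takes a free minimal $\Z^2$-action on any compact metric space and produces one on the Cantor set with the same invariant measures, the same first cohomology and prescribed second cohomology.
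\end{abstract}

\maketitle

\section{Introduction}

Minimal homeomorphisms of the Cantor set gave one of the first complete dictionaries between topological dynamics and \Cs-algebras. One half of the dictionary says that their crossed products are classified by $K$-theory. The other half, due to Herman, Putnam and Skau \cite{HPS}, says which invariants occur: $K_1$ is $\Z$, and $K_0$ can be any simple dimension group other than $\Z$.

The first half now holds in great generality. We say that a \Cs-algebra is \emph{classifiable} if it is unital, separable, simple and infinite-dimensional, with finite nuclear dimension and satisfying the universal coefficient theorem. Such algebras are determined by their Elliott invariants \cite{GLN,EGLN,TWW,CGSTW}. Much less is known about the second half. Deeley, Putnam and Strung \cite{DPS} asked which invariants arise from minimal dynamics, and they found all the $K$-groups of crossed products by minimal homeomorphisms of spaces with finitely generated $K$-theory. For general \'etale equivalence relations there is no restriction: Li \cite{Li} gave twisted models for all stably finite classifiable algebras, and Ivanov and Raad \cite{IR} removed the twist. The problem is quite different when the acting group is fixed. As noted in \cite{DPS}, the orbit-breaking method has no obvious counterpart even for free abelian groups.

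We consider free minimal actions of $\Z^2$ on the Cantor set. Up to homeomorphism, the suspensions of such actions include the hulls of the familiar aperiodic tilings of the plane \cite{SW}. The crossed products are classifiable and have real rank zero \cite{Sza,Phi}. Every such action is orbit equivalent to a $\Z$-action \cite{GMPS}, but orbit equivalence forgets $K_1$ and the infinitesimal part of $K_0$. The range of the full invariant has been explored through examples. These include substitution tilings \cite{AP,LRT}, odometers \cite{GPS}, Toeplitz systems with prescribed invariant measures \cite{CP}, systems with torsion in $K_0$ \cite{Mat08}, and a system with very small first cohomology \cite{CS17}.

Our main result gives the range when the $K$-theory is finitely generated, see Corollary~\ref{cor:main}:

\medskip
\emph{Let $A$ be a classifiable \Cs-algebra with finitely generated $K$-theory. Then $A\cong C(X)\rtimes\Z^2$ for a free minimal action on the Cantor set $X$ if and only if}
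\begin{enumerate}
\item \emph{$A$ is stably finite and has real rank zero;}
\item \emph{$K_0(A)=\Z\oplus D$, where $[1]\in D$ and all traces vanish on the first summand;}
\item \emph{$K_1(A)$ is free abelian and $2\le\rank K_1(A)\le\rank K_0(A)$.}
\end{enumerate}
\medskip

For example, let $\theta$ be irrational and let $A$ have a unique trace, with $D=\Z+\theta\Z\subset\R$ and $K_1(A)=\Z^n$. Then $A$ is such a crossed product exactly when $n$ is $2$ or $3$.

The necessity of these conditions is well known, with the exception of the last inequality. We know of no earlier restriction of this kind. It says that the suspension of the action has non-negative Euler characteristic. Its proof also applies to substitution tilings, whose cohomology is often not finitely generated, see Corollary~\ref{cor:tilings}. Some finiteness assumption is nevertheless needed, see Theorem~\ref{thm:ranks}:

\medskip
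\emph{Let $r_0$ be finite. There is a free minimal $\Z^2$-action on the Cantor set whose crossed product has $\rank K_0=r_0$ and $\rank K_1=r_1$ if and only if $2\le r_1\le 2r_0-2$.}
\medskip

Both existence statements follow from a single construction, see Theorem~\ref{thm:realize}. Here $\Omega_Y$ is the suspension of $Y$ and $M(Y)$ is its simplex of invariant probability measures.

\medskip
\emph{Let $\Z^2$ act freely and minimally on a compact metric space $Y$. Let $D$ be a countable abelian group containing $H^2(\Omega_Y)$, and suppose that the pairing with invariant measures extends to a homomorphism $D\to\Aff(M(Y))$ with dense range. Then there is a free minimal action on the Cantor set $X$ with $H^1(\Omega_X)\cong H^1(\Omega_Y)$, $H^2(\Omega_X)\cong D$ and $M(X)\cong M(Y)$, and with the given pairing.}
\medskip

We apply this to towers of circle extensions over the point-like systems of Deeley, Putnam and Strung \cite{DPSZ}, and to towers of nilmanifolds. We do not treat $\Z^d$ for $d\ge3$, and for infinitely generated $K$-theory we do not obtain the complete range of the invariant.

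Several ideas in the proofs come from elsewhere. To bound an Euler characteristic we show that cohomology twisted by a generic character vanishes, which is the strategy of Green and Lazarsfeld \cite{GL} in complex geometry. Galois conjugation enters that subject in the work of Simpson \cite{Sim}, and Lemma~\ref{lem:padic} is close in spirit to Chai's rigidity theorem for formal tori \cite{Chai}. The subspace which we conjugate consists of the asymptotically negligible classes of Clark and Sadun \cite{CS06}. The use of homoclinic points to compute cocycles goes back to Schmidt \cite{Sch}, and the category argument for skew products is that of Glasner and Weiss \cite{GW}.

The paper proceeds as follows. Sections~\ref{sec:dyn} and~\ref{sec:class} recall the cohomology of a $\Z^2$-action and its relation to the Elliott invariant. The inequalities are proved in Section~\ref{sec:ineq}. Section~\ref{sec:moves} shows how to make the second cohomology smaller by local modifications, and Section~\ref{sec:ext} shows how to enlarge it by extensions. Section~\ref{sec:fg} completes the proof of the main result, and Section~\ref{sec:fields} gives the examples from number fields.

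\section{Dynamical systems and their cohomology}\label{sec:dyn}

A \emph{system} is a non-empty compact metrizable space $X$ with an action of $\Z^2$, which is always denoted $\varphi$. It is a \emph{Cantor system} if $X$ is a Cantor set. Let $e_1,e_2$ be the standard basis of $\Z^2$ and let $B_r=\{-r,\dots,r\}^2$. We write $T^vf=f\circ\varphi^v$, $T_i=T^{e_i}$ and $\varphi_i=\varphi^{e_i}$. The simplex of invariant Borel probability measures is $M(X)$, and $\Aff(M(X))$ is the space of continuous affine real functions on it. Strict inequalities between such functions are meant at every point. All partitions are finite partitions into non-empty clopen sets.

The \emph{suspension} $\Omega_X$ is the quotient of $X\times\R^2$ by $(x,t+v)\sim(\varphi^vx,t)$. We write $H^*(\Omega_X)$ for its integral \v{C}ech cohomology. The cohomology of $\Z^2$ with coefficients in a module $E$ is computed by the complex
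\begin{equation}\label{eq:complex}
E\xrightarrow{\ d\ }E^2\xrightarrow{\ d\ }E,
\end{equation}
where
\[
dg=(T_1g-g,\ T_2g-g),\qquad d(a_1,a_2)=(T_1-1)a_2-(T_2-1)a_1 .
\]
If $X$ is totally disconnected, then $H^*(\Omega_X)$ is the cohomology of \eqref{eq:complex} for $E=C(X,\Z)$; see for example \cite{ADRS}. Along the orbit of $x$, a pair $(a_1,a_2)$ is a cochain on the square lattice, with value $a_i(\varphi^vx)$ on the edge from $v$ to $v+e_i$.

Let $\gamma_1,\gamma_2\in H^1(\Omega_X)$ be the classes pulled back from the coordinates of $\R^2/\Z^2$, and let $[1]=\gamma_1\cup\gamma_2$. For totally disconnected $X$, the $\gamma_i$ are the classes of the constant cocycles $(1,0)$ and $(0,1)$, and $[(a_1,a_2)]\cup\gamma_2=[a_1]$. Integration shows that the $\gamma_i$ are independent. It also defines
\[
\rho:H^2(\Omega_X)\to\Aff(M(X)),\qquad \rho[f](\mu)=\int f\,d\mu .
\]
For a general system $Y$, we define $\rho(c)(\mu)$ by pulling $c$ back to a totally disconnected extension and lifting $\mu$. Two choices give the same number, as one sees in their fibre product with the relatively independent joining. This is the Ruelle--Sullivan pairing, compare \cite{KP}.

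\begin{lemma}\label{lem:castle}
Let $X$ be a free Cantor system.
\begin{enumerate}
\item For all $r$ and $\epsilon>0$ there is a clopen set $V$ such that the sets $\varphi^vV$, $v\in B_r$, are disjoint and their union has measure greater than $1-\epsilon$ for every $\mu\in M(X)$.
\item The range of $\rho$ is dense.
\item If $V$ is clopen and $c\in H^2(\Omega_X)$ satisfies $0<\rho(c)<\rho[1_V]$, then $c=[1_U]$ for a clopen set $U\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Lemma 6.3]{Mat12}, $X$ can be partitioned into finitely many clopen towers whose shapes are arbitrarily good F{\o}lner sets. For (1), pack each shape with translates of $B_r$. For (2), approximate the affine function by integration of a locally constant real function, and replace this function by the integer parts of its sums along the towers, placed on the bases. For (3), let $c=[f]$, and refine the towers so that $f$ and $1_V$ are constant on levels. If the shapes are sufficiently invariant, the sum of $f$ along each tower lies between $0$ and the number of its levels contained in $V$. Select that many of these levels.
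\end{proof}

\section{The classification program}\label{sec:class}

We use the classification theorem in the following form.

\begin{theorem}[\cite{GLN,EGLN,TWW}, see also \cite{CGSTW}]\label{thm:class}
Two classifiable \Cs-algebras are isomorphic if and only if there are isomorphisms of their groups $K_0$ and $K_1$ and an affine homeomorphism of their tracial state spaces which preserve the class of the unit and the pairing of $K_0$ with traces.
\end{theorem}

A stably finite classifiable algebra $A$ has real rank zero if and only if the image of $K_0(A)$ in $\Aff(T(A))$ is dense \cite{Ror}. The next proposition collects known facts.

\begin{proposition}\label{prop:Ell}
Let $X$ be a free minimal Cantor system and $A=C(X)\rtimes\Z^2$. Then $A$ is classifiable, stably finite and of real rank zero, and
\[
K_0(A)\cong\Z\oplus H^2(\Omega_X),\qquad K_1(A)\cong H^1(\Omega_X),\qquad T(A)\cong M(X).
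\]
The class of the unit is $(0,[1])$ and the pairing is $(k,c)\mapsto\rho(c)$. The group $K_1(A)$ is torsion free of rank at least two.
\end{proposition}

\begin{proof}
The algebra is simple and satisfies the universal coefficient theorem. Its traces correspond to invariant measures because the action is free. It has finite nuclear dimension by \cite{Sza} and real rank zero by \cite{Phi}. Since $K_1(C(X))=0$, the Kasparov spectral sequence \cite{Kas} degenerates. It gives $K_1(A)\cong H^1(\Omega_X)$ and an exact sequence
\[
0\to H^2(\Omega_X)\to K_0(A)\to H^0(\Omega_X)=\Z\to0,
\]
whose first map is induced by $C(X)\subset A$. By naturality, the Bott class of $\mathrm{C}^*(\Z^2)\subset A$ splits this sequence, and every trace vanishes on that class. Finally, if $ka=dg$ with $k\ge1$, then $g$ is constant modulo $k$ by minimality, so $a$ is a coboundary.
\end{proof}

\section{Restrictions on the $K$-theory}\label{sec:ineq}

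\begin{theorem}\label{thm:ineq}
Let $X$ be a minimal Cantor system such that $H^2(\Omega_X)$ has finite rank $m$. Then $\rank H^1(\Omega_X)\le 2m$. If $H^2(\Omega_X)\otimes\Z[1/N]$ is finitely generated over $\Z[1/N]$ for some $N\ge1$, then $\rank H^1(\Omega_X)\le m+1$.
\end{theorem}

We will twist \eqref{eq:complex} by a formal character. A large $H^1$ then forces the existence of many twisted cocycles. The first lemma will show that these are all coboundaries of continuous functions, which restricts their leading terms. The other two lemmas find a direction in which this restriction is as strong as possible.

\begin{lemma}\label{lem:banach}
Let $T_1,T_2$ be commuting invertible isometries of a complex Banach space $E$. Then the complex \eqref{eq:complex} for the operators $e^{z_1}T_1$ and $e^{z_2}T_2$ on $E[[z_1,z_2]]$ is exact in the middle.
\end{lemma}

\begin{proof}
Put $x_i=T_i-1$ and $s_i=e^{-z_i}-1$. Up to units, the complex is the Koszul complex of $(x_1-s_1,x_2-s_2)$ on $E[[s_1,s_2]]$. We note first that
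\begin{equation}\label{eq:nil}
x_i^kb=0\ \Longrightarrow\ x_ib=0\qquad(b\in E),
\end{equation}
because $n\mapsto T_i^nb$ is then a bounded polynomial.

Let $\mathcal K_k$ be the complex reduced modulo $(s_1^k,s_2^k)$, and put $q_{i,k}=\sum_{l<k}x_i^{k-1-l}s_i^l$. The $\C[x_i]$-module $\C[x_i,s_i]/(s_i^k)$ has the two bases
\[
1,\dots,s_i^{k-2},\,q_{i,k}\qquad\text{and}\qquad (x_i-s_i),\dots,(x_i-s_i)s_i^{k-2},\,1 .
\]
With respect to them, multiplication by $x_i-s_i$ is diagonal with entries $1,\dots,1,x_i^k$. So $\mathcal K_k$ is the direct sum of a contractible complex and the subcomplex
\[
q_{1,k}q_{2,k}E\longrightarrow q_{2,k}E\oplus q_{1,k}E\longrightarrow E,
\]
which is the Koszul complex of $(x_1^k,x_2^k)$ on $E$. The reduction $\mathcal K_k\to\mathcal K_j$ sends $q_{i,k}$ to $x_i^{k-j}q_{i,j}$. By \eqref{eq:nil}, the map $H^0(\mathcal K_{j+1})\to H^0(\mathcal K_j)$ is zero.

We claim that $H^1(\mathcal K_k)\to H^1(\mathcal K_j)$ is zero for $k=2j+5$. Given $b_1,b_2\in E$ with $x_2^kb_1=x_1^kb_2$, we have to find $b$ with
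\[
x_1^jb=x_2^{k-j}b_1,\qquad x_2^jb=x_1^{k-j}b_2 .
\]
The algebra $\ell^1(\Z^2)$ acts on $E$. Viewed as an algebra of functions on $\T^2$, it contains all $C^2$ functions. Put $l=j+4$. Since $2l-k=3$, the functions
\[
\alpha_i=\frac{(x_1x_2)^l\,\bar x_i^{\,k}}{|x_1|^{2k}+|x_2|^{2k}}
\]
are $C^2$, and $\alpha_1x_1^k+\alpha_2x_2^k=(x_1x_2)^l$. Thus $b'=\alpha_1b_1+\alpha_2b_2$ satisfies $x_i^kb'=(x_1x_2)^lb_i$. As $j+1+l=k$, it follows that $x_2^k$ annihilates $x_1^{j+1}b'-x_2^lb_1$. By \eqref{eq:nil}, so does $x_2$. This is the first required equation for $b=x_1x_2b'$, and the second follows by symmetry.

A cocycle of the original complex therefore has a primitive in each $\mathcal K_{j+1}$. Its reduction to $\mathcal K_j$ does not depend on the choice. These reductions are compatible and define a primitive in $E[[s_1,s_2]]$.
\end{proof}

The group $\Aut(\C)$ of all field automorphisms acts on $\C^n$. A subspace is \emph{rational} if it is spanned by vectors in $\Q^n$. Equivalently, it is invariant under $\Aut(\C)$.

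\begin{lemma}\label{lem:linear}
Let $L_0\subset\C^n$ be a subspace with $L_0\cap\Q^n=0$, where $n\ge1$, and put
\[
V(w)=\bigcap_{\sigma\in\Aut(\C)}(\C w+\sigma L_0).
\]
There is a subspace $W$ with $W+L_0=\C^n$ such that $V(w)=\C w$ for all $w$ in a non-empty Zariski open subset of $W$.
\end{lemma}

\begin{proof}
Consider all intersections of subspaces $\sigma L_0$, including the empty intersection $\C^n$. Among them choose $W$ of least dimension with $W+L_0=\C^n$. Then $V(w)\subset W$ for $w\in W$. Define a bilinear map
\[
\beta:W\times(W\cap L_0)\to\prod_\sigma\Lambda^2(\C^n/\sigma L_0),\qquad \beta(w,v)=(w\wedge v)_\sigma .
\]
Let $w\in W\setminus L_0$ be such that $\beta(w,\cdot)$ has maximal rank. We have $V(w)=\C w\oplus(V(w)\cap L_0)$.

Suppose that $0\ne v\in V(w)\cap L_0$. The subspace $\bigcap_\sigma\sigma L_0$ is rational and hence zero, so we can fix $\sigma$ with $v\notin\sigma L_0$. Then $v-cw\in W':=W\cap\sigma L_0$ for some $c\ne0$, and $w\notin W'$. In particular $w\in W'+L_0$.

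Near $w$, the kernels of the maps $\beta(w,\cdot)$ form a holomorphic vector bundle, and $\beta(w,v)=0$. Extend $v$ to a local section and differentiate in a direction $w'\in W$. This gives $v'\in W\cap L_0$ with $\beta(w,v')+\beta(w',v)=0$. The component at $\sigma$ says that $w\wedge(v'-cw')=0$ modulo $\sigma L_0$, so $v'-cw'\in\C w+W'$. Hence $w'\in W'+L_0$. We conclude that $W'+L_0=\C^n$, which contradicts the choice of $W$.
\end{proof}

\begin{lemma}\label{lem:padic}
Let $\Phi\in\Z[1/N][[t_1,\dots,t_n]]$ be non-zero and put $\phi(z)=\Phi(e^{z_1}-1,\dots,e^{z_n}-1)$. If the subspace $W\subset\C^n$ lies in no proper rational subspace, then the formal power series $\phi|_W$ is non-zero.
\end{lemma}

\begin{proof}
Suppose not, and enlarge $W$ to a maximal subspace on which $\phi$ vanishes. We will show that $W$ is rational. Then $W=\C^n$, which is a contradiction.

Let $p$ be a prime not dividing $N$, and identify $\C$ with $\C_p$ by any field isomorphism. By Mahler's theorem there is a bounded linear functional $\lambda$ on $C(\Z_p^n,\C_p)$ whose value on the function $y\mapsto\prod_i\binom{y_i}{k_i}$ is the coefficient of $t^k$ in $\Phi$. The homogeneous part of $\phi$ of degree $j$ is then $\lambda(\langle\,\cdot\,,z\rangle^j)/j!$. By polarization, $\lambda$ vanishes on the unital algebra generated by the functions $\langle\,\cdot\,,w\rangle$, $w\in W$. By the non-archimedean Stone--Weierstrass theorem \cite{Kap}, the closure of this algebra consists of all continuous functions which are invariant under translation by $W^\perp\cap\Z_p^n$. So $\phi$ vanishes on $(W^\perp\cap\Q_p^n)^\perp$. By maximality this subspace is $W$. Hence $W$ is spanned by vectors in $\Q_p^n$.

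Let $\theta\in\C$ be an entry of the reduced echelon basis of $W$. We have shown that every isomorphism $\C\to\C_p$, for every $p\nmid N$, carries $\theta$ into $\Q_p$. This is impossible for transcendental $\theta$. So $\theta$ is algebraic, and its minimal polynomial splits over $\Q_p$ for all but finitely many $p$. By the Chebotarev density theorem, $\theta\in\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $L\cong\Z^n$ be a finitely generated subgroup of $H^1(\Omega_X)$ containing $\gamma_1$ and $\gamma_2$. We have to bound $n$. Choose integer cocycles representing a basis of $L$, and extend linearly to obtain cocycles $a(z)=(a_1(z),a_2(z))$ for $z\in\C^n$. Put
\[
L_0=\{z\in\C^n : a(z)=df\text{ for some }f\in C(X,\C)\}.
\]
If $z\in L_0\cap\Z^n$, then $e^{2\pi if}$ is invariant and hence constant. So $f$ is integer-valued up to a constant, and $z=0$. Thus Lemma~\ref{lem:linear} applies to $L_0$.

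\emph{Step 1: twisted cocycles.} In the second case of the theorem, enlarge $N$ so that $H^2(\Omega_X)\otimes\Bbbk$ is free over $\Bbbk=\Z[1/N]$. In the first case let $\Bbbk=\Q$. Let $E=C(X,\Z)\otimes\Bbbk$, which is a free $\Bbbk$-module. Let $P:E\to\Bbbk^m$ send a function to its class, and let $S$ be a linear right inverse of $P$. Choose a linear map $h:E\to E^2$ with $dh=1-SP$.

The formal operators $e^{a_i(z)}T_i$ commute, because $a(z)$ is a cocycle. Let $d_z$ be their differential as in \eqref{eq:complex}. On $1$-cochains write $d_z=d+J$, where $J$ has no constant term. For a vector $v$ of $n$ formal power series, put
\[
\xi(v)=(1+hJ)^{-1}a(v),\qquad \Theta v=PJ\xi(v).
\]
Applying $d$ to $\xi(v)+hJ\xi(v)=a(v)$ gives
\begin{equation}\label{eq:theta}
d_z\xi(v)=S\Theta v .
\end{equation}
In the variables $t_j=e^{z_j}-1$, the series $e^{a_i(z)}$ has coefficients in $C(X,\Z)$. Therefore $\Theta$ is an $m\times n$ matrix over $\Bbbk[[t_1,\dots,t_n]]$.

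\emph{Step 2: continuous primitives.} Let $U\subset\C^n$ be a rational subspace with $\gamma_1,\gamma_2\in U+L_0$, and restrict all power series to $U$. We claim that every $d_z$-cocycle with coefficients in $C(X,\C)^2$ is $d_zF$ for a power series $F$ with coefficients in $C(X,\C)$.

Choose $u_1,u_2\in U$ with $a(u_1)=(1,0)+df_1$ and $a(u_2)=(0,1)+df_2$, where the $f_i$ are continuous. These vectors are independent, by integration. Extend them to a basis of $U$, with coordinates $z_1,\dots,z_q$. When $z_3=\dots=z_q=0$, we have
\[
e^{a_i(z)}T_i=e^{-g}(e^{z_i}T_i)e^{g},\qquad g=z_1f_1+z_2f_2 .
\]
So Lemma~\ref{lem:banach} proves the claim modulo the ideal $(z_3,\dots,z_q)$. Successive approximation in the powers of this ideal proves it in general.

\emph{Step 3: leading terms.} Let $v$ be a vector of complex power series on $U$ with $\Theta v=0$, and let $w\in U$. Suppose that $v(tw)=t^kv_k+O(t^{k+1})$. We claim that $v_k\in V(w)$.

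By \eqref{eq:theta} and Step 2, there is $F\in C(X,\C)[[t]]$ with
\[
d_{tw}F=t^ka(v_k)+O(t^{k+1}).
\]
Suppose first that $w\in L_0$, say $a(w)=df$. Then $d(e^{tf}F)=e^{tf}d_{tw}F$, and the coefficient of $t^k$ shows that $v_k\in L_0$. Now suppose that $w\notin L_0$. If $F=O(t^k)$, then again $v_k\in L_0$. Otherwise let $F_j$, $j<k$, be the lowest non-zero coefficient of $F$. Then $dF_j=0$, so $F_j$ is a constant $c\ne0$. The coefficient of $t^{j+1}$ in $d_{tw}F$ is $dF_{j+1}+c\,a(w)$, which is non-zero because $w\notin L_0$. Hence $j+1=k$ and $v_k\in cw+L_0$.

In all cases $v_k\in\C w+L_0$. Since $U$ and $\Theta$ are defined over $\Q$, we may apply this to $\sigma^{-1}v$ and $\sigma^{-1}w$ for any $\sigma\in\Aut(\C)$. The claim follows.

\emph{Step 4: counting.} Let $r\le m$ be the rank of $\Theta|_U$, and let $\phi$ be a non-zero minor of size $r$, with $\phi=1$ if $r=0$. Suppose that $0\ne w\in U$ and that the series $\phi(tw)$ is non-zero. Cramer's rule gives $n-r$ vectors in the kernel of $\Theta|_U$ whose restrictions to the line $\C w$ remain independent. So the restriction of the kernel is a submodule of $\C[[t]]^n$ of rank at least $n-r$. Its saturation is a direct summand, and therefore the leading coefficients of its elements span a space of dimension at least $n-r$. By Step 3,
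\begin{equation}\label{eq:count}
n\le m+\dim V(w).
\end{equation}

For the first assertion take $U=\C\gamma_1+\C\gamma_2$, and choose $w$ rational. Then $V(w)$ is invariant under $\Aut(\C)$, so it is rational. Each $v\in V(w)\cap\Q^n$ is congruent modulo $L_0$ to $c(v)w$ for a unique scalar $c(v)$, and $c$ is injective and $\Q$-linear. For $\mu\in M(X)$ we have $\int a(v)\,d\mu=c(v)\int a(w)\,d\mu$, and $\int a(w)\,d\mu$ is a non-zero rational vector. So $c(v)$ lies in the rational span of the integrals of integer-valued continuous functions, which has dimension at most $m$. Now \eqref{eq:count} gives $n\le2m$.

For the second assertion take $W$ from Lemma~\ref{lem:linear}, and let $U$ be the smallest rational subspace containing it. In the coordinates given by a basis of $U\cap\Z^n$, the minor $\phi$ has the form required in Lemma~\ref{lem:padic}. Thus $\phi|_W\ne0$. For a generic $w\in W$ we have both $\phi(tw)\ne0$ and $V(w)=\C w$. So \eqref{eq:count} gives $n\le m+1$.
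\end{proof}

\begin{corollary}\label{cor:tilings}
Let $\Omega$ be the hull of an aperiodic repetitive tiling of the plane by translates of finitely many polygons meeting edge to edge. Suppose that $H^2(\Omega)$ is finitely generated, or that the tiling comes from a primitive substitution. Then $1-\rank H^1(\Omega)+\rank H^2(\Omega)\ge0$.
\end{corollary}

\begin{proof}
By \cite{SW}, $\Omega$ is homeomorphic to the suspension of a Cantor system. This system is minimal because the path components of $\Omega$ are dense. For a substitution, $H^2(\Omega)$ is the direct limit of a finitely generated group under a single endomorphism \cite{AP}. Such a group becomes finitely generated over $\Z[1/N]$ for a suitable $N$.
\end{proof}

\section{Technical results on local modifications}\label{sec:moves}

Let $X$ be a Cantor system and $\cP$ a partition. We write $\Z^{\cP}$ for the ring of integer-valued functions which are constant on the atoms of $\cP$. The \emph{name} of $x$ is the map sending $v\in\Z^2$ to the atom containing $\varphi^vx$. A configuration $\omega:\Z^2\to\cP$ is \emph{admissible} if $\varphi_i(\omega_v)\cap\omega_{v+e_i}\ne\emptyset$ for all $v$ and $i$. In that case
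\begin{equation}\label{eq:adm}
(T_ig)(\omega_v)=g(\omega_{v+e_i})\qquad\text{whenever } g,\,T_ig\in\Z^{\cP}.
\end{equation}
A \emph{$\cP$-move} is a pair $(x,\omega)$, where $\omega$ is admissible and differs from the name of $x$ at finitely many sites. Its \emph{charge} is the homomorphism
\[
\Z^{\cP}\to\Z,\qquad f\mapsto\sum_v\bigl(f(\omega_v)-f(\varphi^vx)\bigr).
\]
By \eqref{eq:adm}, a charge vanishes on $T_ig-g$ whenever $g,T_ig\in\Z^{\cP}$. A move for one partition induces a move for every coarser one. If the changed sites lie in the interior of $B_r$, then the same change can be made at every point whose name agrees with that of $x$ on $B_r$. If $X$ is minimal, we can therefore make finitely many given moves far apart on one orbit, so a sum of charges is a charge.

Let $G$ be a subgroup of $H^2(\Omega_X)$. We call $X$ \emph{flexible modulo $G$} if the following holds for every partition $\cP$: each homomorphism $\Z^{\cP}\to\Q$ which vanishes on $\{f:[f]\in G\}$ is a non-negative rational combination of charges of $\cP$-moves. The homomorphisms in question are exactly those induced by homomorphisms $H^2(\Omega_X)/G\to\Q$. So it is enough to check the condition for arbitrarily fine partitions. For a given $\cP$, finitely many moves suffice, since we only need to treat a basis of these homomorphisms and its negative.

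Two points $x,x'$ are \emph{homoclinic} if the distance from $\varphi^vx$ to $\varphi^vx'$ tends to zero as $v\to\infty$. They give moves in both directions for every partition. The charges are given, up to sign, by the homomorphism $[f]\mapsto\sum_v(f(\varphi^vx')-f(\varphi^vx))$. Linear algebra gives the following criterion.

\begin{lemma}\label{lem:homoclinic}
Suppose that every class annihilated by all homoclinic pairs has a non-zero multiple in $G$. Then $X$ is flexible modulo $G$.
\end{lemma}

Let $\pi:X'\to X$ be a factor map of Cantor systems. We say that \emph{moves lift} if there are pairs of partitions $\cP$ of $X$ and $\cR$ of $X'$, both arbitrarily fine, such that $\cR$ refines $\pi^{-1}\cP$ and every $\cP$-charge has a positive multiple which is the restriction of an $\cR$-charge.

\begin{lemma}\label{lem:trans}
Suppose that moves lift, that $X$ is flexible modulo $G$, and that $X'$ is flexible modulo $\pi^*H^2(\Omega_X)$. Then $X'$ is flexible modulo $\pi^*G$.
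\end{lemma}

\begin{proof}
Let $\delta:H^2(\Omega_{X'})\to\Q$ vanish on $\pi^*G$, and let $\cP'$ be a partition of $X'$. The group $F=\{f\in\Z^{\cP'}:[f]\in\pi^*H^2(\Omega_X)\}$ has finitely many generators, each of the form $g\circ\pi+db$. Choose $\cP$ and $\cR$ as above, so fine that $\cR$ refines $\cP'$, each $g$ lies in $\Z^{\cP}$, and $\cR$-charges vanish on each $db$. Apply the flexibility of $X$ to $\delta\circ\pi^*$ and lift the moves. We obtain a non-negative combination $\delta'$ of $\cP'$-charges which agrees with $\delta$ on $F$. The difference $\delta-\delta'$ is such a combination by the last hypothesis.
\end{proof}

Flexibility allows us to remove unwanted classes.

\begin{proposition}\label{prop:reduce}
Let $X$ be a free minimal Cantor system and let $D\subset H^2(\Omega_X)$ be a subgroup containing $[1]$. Suppose that $\rho(D)$ is dense, that $H^2(\Omega_X)/D$ is torsion free and divisible, and that $X$ is flexible modulo $D$. Then there is a free minimal Cantor system $X'$ with $H^1(\Omega_{X'})\cong H^1(\Omega_X)$ and
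\[
\bigl(H^2(\Omega_{X'}),[1],M(X'),\rho\bigr)\cong\bigl(D,[1],M(X),\rho|_D\bigr).
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix a partition $\cP$. We construct a continuous map $\alpha:X\to\cP$ such that $v\mapsto\alpha(\varphi^vx)$ is admissible for each $x$, and such that the ring homomorphism $\alpha^*:\Z^{\cP}\to C(X,\Z)$ has the following properties:
\begin{itemize}
\item[(a)] $[\alpha^*f]\in D$ for every $f\in\Z^{\cP}$;
\item[(b)] $[\alpha^*f]=[f]$ if $[f]\in D$;
\item[(c)] if $a$ is a cocycle with $a_1,a_2,T_2a_1,T_1a_2\in\Z^{\cP}$, then $\alpha^*a$ is a cocycle cohomologous to $a$.
\end{itemize}

The subgroup $F=\{f\in\Z^{\cP}:[f]\in D\}$ is a direct summand. Let $f_1,\dots,f_s$ be a basis of a complement, and let $f_j^*$ be the dual functionals vanishing on $F$. By flexibility and minimality, there is $k\ge1$ such that each $\pm kf_j^*$ is the charge of a move. Choose $r$ so that all these moves change only interior sites of $B_r$. By freeness there are non-empty clopen sets $V_j^\pm$ at whose points the respective moves can be made, with all the sets $\varphi^vV_j^\pm$, $v\in B_r$, disjoint. Choose non-empty clopen sets $U_j^-\subset V_j^-$ with $\rho[1_{U_j^-}]<\rho[1_{V_j^+}]$.

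By divisibility there are classes $c_j$ with $[f_j]+kc_j\in D$. We may change $c_j$ by any element of $D$, so we can make $\rho(c_j)$ as small as we like. Lemma~\ref{lem:castle}(3) then gives clopen sets $U_j^+\subset V_j^+$ with $[1_{U_j^+}]=[1_{U_j^-}]+c_j$. Along the orbit of $x$, make the corresponding move at every visit to any of the sets $U_j^\pm$, and let $\alpha(x)$ be the resulting atom at the origin. The moves take place inside disjoint squares, so the configuration is admissible. We have
\[
[\alpha^*f]=[f]+\sum_jkf_j^*(f)\,c_j ,
\]
which proves (a) and (b). In (c), $\alpha^*a$ is a cocycle by \eqref{eq:adm}. Along an orbit, $\alpha^*a-a$ vanishes outside the squares and on their boundary edges. So it has a unique primitive supported in their interiors, and this defines a continuous function on $X$.

\emph{Step 2.} We choose partitions $\cP_n$ of mesh tending to zero, with maps $\alpha_n$ as in Step 1. We require that $T^v\alpha_n^*f\in\Z^{\cP_{n+1}}$ for all $f\in\Z^{\cP_n}$ and $v\in B_2$. The direct limit of the rings $\Z^{\cP_n}$ under the maps $\alpha_n^*$ is $C(X',\Z)$, where $X'$ is an inverse limit of the finite sets $\cP_n$. Let $\iota_n:\Z^{\cP_n}\to C(X',\Z)$ be the canonical maps. By \eqref{eq:adm}, the formula $T_i^{\pm1}\iota_n(f)=\iota_{n+1}(T_i^{\pm1}\alpha_n^*f)$ defines two commuting automorphisms, and
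\[
T_i\iota_n(g)=\iota_n(T_ig)\qquad\text{whenever }g,\,T_ig\in\Z^{\cP_n}.
\]
Thus $X'$ is a system. Moreover, any given equation or inequality among finitely many translates of functions in $C(X,\Z)$ also holds for their images under $\iota_{n+1}$, provided that we choose $\cP_{n+1}$ fine enough.

We use this freedom as follows. Arrange that every element, and every pair of elements, of every $\Z^{\cP_k}$ is considered at infinitely many stages $n\ge k$. At stage $n$, apply $\alpha_k^*,\dots,\alpha_n^*$ to the item under consideration, obtaining a function or pair $g$ on $X$. If $g$ is a coboundary, preserve an equation $g=db$. If $g$ is a function with $\rho[g]>0$, preserve an inequality $\sum_{v\in B_r}T^vg\ge1$. Finally, for the $n$th non-zero $v\in\Z^2$, choose a partition whose atoms satisfy $1_U\,T^v1_U=0$, and preserve these equations. The last requirement makes $X'$ free. The one before it, applied to non-zero idempotents, makes $X'$ minimal. So $X'$ is a Cantor set.

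\emph{Step 3.} By (a) and (b), $\nu(\iota_nf)=[\alpha_n^*f]$ defines an invariant homomorphism from $C(X',\Z)$ onto $D$. By Step 2 its kernel consists of coboundaries. So it induces an isomorphism $H^2(\Omega_{X'})\to D$ fixing $[1]$.

For all large $n$, a given cocycle on $X'$ has the form $\iota_n(a)$ with $a$ as in (c). By (c), the class $[a]\in H^1(\Omega_X)$ does not change when $a$ is replaced by $\alpha_n^*a$. This defines a homomorphism $H^1(\Omega_{X'})\to H^1(\Omega_X)$. It is surjective because the meshes tend to zero, and injective by Step 2.

Each $\mu\in M(X)$ gives an invariant measure $f\mapsto\rho(\nu f)(\mu)$ on $X'$. This map $M(X)\to M(X')$ is continuous and affine, and it is injective because $\rho(D)$ is dense. Conversely, an invariant measure on $X'$ gives a homomorphism $\lambda:D\to\R$ with $\lambda[1]=1$. By Step 2, $\lambda(c)>0$ whenever $\rho(c)>0$. It follows that $|\lambda(c)|\le\|\rho(c)\|$. So $\lambda$ extends to a state on $\Aff(M(X))$, which is evaluation at a point of $M(X)$.
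\end{proof}

\section{Extensions with prescribed cohomology}\label{sec:ext}

We call a factor map $\pi:X\to Y$ a \emph{tight extension} if $X$ is a free minimal Cantor system, $\pi_*:M(X)\to M(Y)$ is bijective, and $\pi^*$ is bijective on $H^1$ and injective on $H^2$. We then regard $H^2(\Omega_Y)$ as a subgroup of $H^2(\Omega_X)$.

We need three kinds of tight extension. Two of them start from a large non-minimal extension whose cohomology can be computed. The next lemma makes it minimal.

\begin{lemma}\label{lem:minimal}
Let $\pi:X\to Y$ be a factor map from a free Cantor system to a minimal system. Let $\E:C(X,\Z)\to C(Y,\R)$ be a positive homomorphism with $\E1_U\ne0$ for each non-empty clopen set $U$. Let $\mathcal S$ be a set of continuous equivariant maps $\psi:X\to X$ with $\pi\psi=\pi$. Suppose that for every finite $F\subset C(X,\Z)$ and $\epsilon>0$ there is $\psi\in\mathcal S$ with
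\begin{equation}\label{eq:approx}
\Bigl|\int f\circ\psi\,d\nu-\int\E f\,d\pi_*\nu\Bigr|<\epsilon\qquad(f\in F,\ \nu\in M(X)).
\end{equation}
Then there are $\psi_n\in\mathcal S$ such that $X^\flat=\varprojlim(X,\psi_n)$ is a free minimal Cantor system and $M(X^\flat)\to M(Y)$ is bijective. If $X$ is flexible modulo the pullback of a given subgroup of $H^2(\Omega_Y)$, we can arrange that $X^\flat$ is too.
\end{lemma}

\begin{proof}
Inductively choose a partition $\cP_n$ of the $n$th copy of $X$ which refines $\psi_{n-1}^{-1}\cP_{n-1}$, and whose atoms have images of diameter less than $1/n$ in the first $n$ copies. Let $\mathcal F_n$ be a finite family of non-empty clopen sets which contains all non-empty unions of atoms of $\cP_n$ and all non-empty sets $P\cap\varphi_i^{-1}P'$ with $P,P'\in\cP_n$. For each of the finitely many $\cP_n$-moves needed for flexibility, include also a clopen set on which it can be made. Choose $\psi_n$ satisfying \eqref{eq:approx} for the functions $1_U$, $U\in\mathcal F_n$, with $\epsilon$ less than $1/n$ and less than each of the numbers $\min_{\mu\in M(Y)}\int\E1_U\,d\mu$. These numbers are positive because $Y$ is minimal.

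Every clopen subset of $X^\flat$ is the preimage of a union of atoms of $\cP_n$ for all large $n$. So an invariant measure on $X^\flat$ is determined by its image on $Y$, and it has full support. Hence $X^\flat$ is minimal. It is free because it maps to $X$. It maps onto $Y$, so every invariant measure on $Y$ lifts. Finally, the sets in $\mathcal F_n$ have non-empty preimages in $X^\flat$, so the chosen $\cP_n$-moves are also moves of $X^\flat$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every free minimal system $Y$ has a tight extension $X$ such that $H^2(\Omega_X)/H^2(\Omega_Y)$ is torsion free and $X$ is flexible modulo $H^2(\Omega_Y)$.
\end{lemma}

\begin{proof}
Let $(h_j)$ be dense in $C(Y,\R)$. Put $I=\mathbb N\times\Z^2$, and $h_i=h_j\circ\varphi^v$ for $i=(j,v)$. Choose $t>0$ so that $-t$ is none of the countably many numbers $\max_y\min_{i\in S}s_ih_i(y)$, where $S\subset I$ is finite and non-empty and $s_i=\pm1$. Let
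\[
X=\{(y,s)\in Y\times\{\pm1\}^I : s_ih_i(y)\ge-t\text{ for all }i\},
\]
with the shift action on $s$ and the projection $\pi$ to $Y$. By density, $s$ determines $y$. The sign $s_i$ can be chosen freely over the closed set $O_i=\{|h_i|\le t\}$, and it is determined by $y$ elsewhere. Infinitely many $O_i$ equal $Y$. So $X$ is a free Cantor system.

\emph{Cohomology.} For an equivariant sheaf $\mathcal F$ on $Y$, write $H^*(\mathcal F)$ for the cohomology of the induced sheaf on $\Omega_Y$. This commutes with direct limits. The fibres of $\pi$ are totally disconnected, so $H^*(\Omega_X)=H^*(\pi_*\Z)$. For closed $O\subset Y$ let $\mathcal I_O=\bigoplus_v\Z_{\varphi^vO}$. The induced sheaf is the direct image with proper supports of the constant sheaf on $O\times\R^2$, so
\[
H^k(\mathcal I_O)=H_c^k(O\times\R^2)=H^{k-2}(O).
\]
For finite $S\subset I$ put $b_S=\prod_{i\in S}(1+s_i)/2$ and $O_S=\bigcap_{i\in S}O_i$. The stalk of $\pi_*\Z$ at $y$ is free on those $b_S$ with $y\in O_S$. Let $\cQ=\pi_*\Z/\Z$, and let $\cQ_k$ be the subsheaf generated by the $b_S$ with $|S|\le k$. Then $\cQ_0=0$, the union of the $\cQ_k$ is $\cQ$, and $\cQ_k/\cQ_{k-1}=\bigoplus_{|S|=k}\Z_{O_S}$. Since $\Z^2$ acts freely on the non-empty finite subsets of $I$, this quotient is the sum of the sheaves $\mathcal I_{O_S}$ over orbit representatives $S$. Hence $H^0(\cQ)=H^1(\cQ)=0$. So $\pi^*$ is bijective on $H^1$ and injective on $H^2$, and its cokernel on $H^2$ embeds in $H^2(\cQ)$.

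Let $[f]\in H^2(\Omega_X)$ have non-zero image in $H^2(\cQ)$. Lift this image to $H^2(\cQ_k)$ with $k$ minimal. Its image in $H^2(\cQ_k/\cQ_{k-1})=\bigoplus_SC(O_S,\Z)$ is non-zero, say at the point $y\in O_S$. Fix $x\in\pi^{-1}(y)$. For $R\subset S$, obtain $x^R$ from $x$ by setting $s_i=1$ on $R$ and $s_i=-1$ on $S\setminus R$. The formula
\[
g\mapsto\Bigl(\sum_{R\subset S}(-1)^{|S\setminus R|}g(\varphi^vx^R)\Bigr)_v
\]
defines an equivariant map $\cQ\to\mathcal I_{\{y\}}$, since locally a section depends on finitely many signs. It vanishes on $\cQ_{k-1}$. On $\cQ_k/\cQ_{k-1}$ it is projection to $\mathcal I_{O_S}$ followed by restriction to $y$. The induced map to $H^2(\mathcal I_{\{y\}})=\Z$ is therefore non-zero on $[f]$. This means that $\sum_v\sum_R(-1)^{|S\setminus R|}f(\varphi^vx^R)\ne0$. The points $x^R$ are homoclinic, so Lemma~\ref{lem:homoclinic} shows that $X$ is flexible modulo $H^2(\Omega_Y)$. We have also shown that the cokernel of $\pi^*$ is torsion free.

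\emph{Minimality.} Give each fibre $\pi^{-1}(y)$ the product measure for which $s_i=\pm1$ has probability $(t\pm h_i(y))/2t$, truncated to $[0,1]$. Let $\E$ be integration over the fibres. It is equivariant and takes values in continuous functions. By the choice of $t$, $\E1_U\ne0$ for every non-empty cylinder set $U$.

Let $F$ and $\epsilon$ be given. The functions in $F$ depend only on the signs in $\{1,\dots,r\}\times B_r$ for some $r$. Let $n$ be large. On the fibre over $y$, the average of $T^vf$ over $v\in B_{n-r}$ has variance $O(n^{-2})$, uniformly in $y$, since distant terms are independent. Hence there is a pattern of signs on $\{1,\dots,r\}\times B_n$, of positive probability, for which this average is within $\epsilon/2$ of the average of $\E f(\varphi^vy)$ for every $f\in F$. The same pattern works for all nearby $y$.

Take $V$ from Lemma~\ref{lem:castle}(1) for the square $B_n$, and assign such a pattern to each point of $V$ in a locally constant way. Let $\psi$ write the assigned pattern around every visit of the orbit to $V$, leaving $y$ and all other signs unchanged. Then \eqref{eq:approx} holds, provided that $n$ is large and the tower over $V$ has measure close enough to one.

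Now apply Lemma~\ref{lem:minimal}. The maps $\psi_n^*$ fix $H^*(\Omega_Y)$, so the statements about cohomology pass to the direct limit. Thus $X^\flat$ is the required extension.
\end{proof}

The next two lemmas adjoin a free generator and a root to $H^2$. In both, $X$ is a free minimal Cantor system which is flexible modulo a subgroup $G$.

\begin{lemma}\label{lem:split}
For every $\theta\in\Aff(M(X))$ there is a tight extension $X'\to X$, flexible modulo $G$, with $H^2(\Omega_{X'})=H^2(\Omega_X)\oplus\Z c$, where $c$ has infinite order and $\rho(c)=\theta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:castle}(2), we may subtract an element of the range of $\rho$ and assume that $0<\theta<1$. Fix $z\in X$. We choose clopen neighbourhoods $X=V_0\supset V_1\supset\cdots$ shrinking to $z$, and non-empty proper clopen subsets $U_n\subset V_{n-1}\setminus V_n$, such that
\[
0<\theta_n:=\theta-\sum_{k\le n}\rho[1_{U_k}]<\rho[1_{V_n}].
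\]
At stage $n$, take $V_n$ so small that $\rho[1_{V_n}]$ is less than both $\theta_{n-1}$ and $\rho[1_{V_{n-1}}]-\theta_{n-1}$. Then use Lemma~\ref{lem:castle}(2) and (3) to find $U_n$ with $\theta_{n-1}-\rho[1_{V_n}]<\rho[1_{U_n}]<\theta_{n-1}$.

The set $U=\bigcup U_n$ has boundary $\{z\}$ and $\mu(U)=\theta(\mu)$ for all $\mu\in M(X)$. Let $X'\subset X\times\{0,1\}^{\Z^2}$ be the closure of the set of pairs $(x,(1_U(\varphi^vx))_v)$ with $x$ outside the orbit of $z$. The fibres over $X$ are single points, except over that orbit. Over $z$ there are two points $z^0,z^1$, which differ only in the bit at the origin. Since the single fibres are dense, $X'$ is minimal. Since the orbit of $z$ is a null set, $M(X')=M(X)$.

The map $f\mapsto(f(\varphi^vz^1)-f(\varphi^vz^0))_v$ has kernel $C(X,\Z)$. It shows that $C(X',\Z)$ is the direct sum of $C(X,\Z)$ and the free $\Z[\Z^2]$-module generated by the bit at the origin. This gives the assertions about cohomology. The homoclinic pair $z^0,z^1$ shows that $X'$ is flexible modulo $H^2(\Omega_X)$.

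By Lemma~\ref{lem:trans}, it remains to show that moves lift. Given $r$ and a partition $\cP_0$ of $X$, let $W$ be a small clopen neighbourhood of $z$. Let $\cP$ be generated by $\cP_0$ and the sets $\varphi^{-w}W$ and $\varphi^{-w}(U\setminus W)$, $w\in B_{r+1}$. If $W$ is small enough, the sets $\varphi^{-w}W$ are distinct atoms. Let $\cR$ record the $\cP$-atom and the bits on $B_r$.

Let $(x,\omega)$ be a $\cP$-move, and lift $x$ to $x'$. If $\omega_v\ne W$, let $\beta_v$ be the value of $1_U$ on $\omega_v$. Otherwise let $\beta_v$ be the bit of $x'$ at $v$. We claim that $v\mapsto(\omega_v,\beta|_{v+B_r})$ is admissible for $\cR$. Consider two sites $v,v+e_i$. Suppose that $\omega_{v+w}=W$ for some $w\in B_r\cup(e_i+B_r)$. By \eqref{eq:adm}, $w$ is unique, and one of the points $\varphi^{-w}z^0,\varphi^{-w}z^1$ verifies admissibility at these sites. If there is no such $w$, any lift of a point of $\omega_v\cap\varphi_i^{-1}\omega_{v+e_i}$ does so. We have obtained an $\cR$-move which lifts $(x,\omega)$.
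\end{proof}

\begin{lemma}\label{lem:root}
For every prime $p$ and $f\in C(X,\Z)$ there are a tight extension $X'\to X$, flexible modulo $G$, and a class $c\in H^2(\Omega_{X'})\setminus H^2(\Omega_X)$, such that $pc=[f]$ and $H^2(\Omega_{X'})/(H^2(\Omega_X)+\Z c)$ is torsion free.
\end{lemma}

\begin{proof}
Let $\tilde X$ be the space of pairs $\xi=(x,a)$, where $a$ is a $\Z/p$-valued $1$-cochain on the square lattice whose coboundary on the square with lower left corner $v$ is $f(\varphi^vx)$ modulo $p$. With the translation action it is a free Cantor system. The values on the two edges leaving the origin form a pair of functions on $\tilde X$, also denoted $a$, with $da\equiv f$. Let $\tilde a$ be a continuous integer-valued lift, and let $c$ be the class of $(f-d\tilde a)/p$. Then $pc=[f]$.

The compact group $\cU=(\Z/p)^{\Z^2}$ acts on $\tilde X$ by adding coboundaries to $a$. It is transitive on each fibre over $X$, and the stabilizers are generated by the constant function $\mathbf 1$. Requiring $a$ to vanish on a fixed spanning tree gives a continuous section $\varsigma:X\to\tilde X$, which need not be equivariant. If $u\in\cU$ has finite support, then $\xi$ and $u\xi$ are homoclinic.

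\emph{Cohomology.} For a discrete abelian group $\Gamma$, let $Q_\Gamma=C(\tilde X,\Gamma)/C(X,\Gamma)$. We claim that
\begin{equation}\label{eq:gauge}
H^0(\Z^2,Q_\Gamma)=0,\qquad H^1(\Z^2,Q_\Gamma)\cong\{\kappa\in\Gamma:p\kappa=0\},
\end{equation}
where $\kappa$ corresponds to the class of $a\kappa$.

If $dg$ depends only on $x$ and $u$ has finite support, then $g(\varphi^v(u\xi))-g(\varphi^v\xi)$ is constant in $v$ and has finite support. So it is zero, and $g$ depends only on $x$. This proves the first statement.

Now let $b\in C(\tilde X,\Gamma)^2$ be such that $db$ depends only on $x$. For $u$ of finite support, the lattice cochains given by $b$ along the orbits of $u\xi$ and $\xi$ differ by a closed cochain of finite support. This has a unique primitive of finite support. Let $\eta(u,\xi)$ be the value of that primitive at the origin. Writing $T_iu$ for the translate of $u$, we have
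\begin{align*}
\eta(u+u',\xi)&=\eta(u,u'\xi)+\eta(u',\xi),\\
b_i(u\xi)-b_i(\xi)&=\eta(T_iu,\varphi_i\xi)-\eta(u,\xi).
\end{align*}
There is $r$ such that, if $u$ is supported at one site $v$, the primitive is supported in $v+B_r$. By the first identity, $\eta(u,\xi)$ then depends on $u$ only through $u|_{B_r}$. So $\eta$ extends continuously to $\cU\times\tilde X$, and both identities persist. They show that $\kappa=\eta(\mathbf 1,\cdot)$ satisfies $p\kappa=0$ and is invariant under $\cU$ and $\Z^2$. It is therefore constant, by minimality of $X$.

This constant vanishes if $b$ is a coboundary or depends only on $x$, and it equals $\kappa$ for $b=a\kappa$. If it vanishes, then $g(u\varsigma(x))=\eta(u,\varsigma(x))$ defines a continuous function with $\eta(u,\xi)=g(u\xi)-g(\xi)$. Then $b-dg$ is $\cU$-invariant. This proves \eqref{eq:gauge}.

Taking $\Gamma=\Z$ shows that $H^1(\Omega_{\tilde X})=H^1(\Omega_X)$, and that $H^2(\Omega_X)$ injects into $H^2(\Omega_{\tilde X})$ with quotient $H^2(\Z^2,Q_\Z)$. Taking $\Gamma=\Q$ and $\Gamma=\Q/\Z$ shows that the torsion subgroup of this quotient has order $p$. It is generated by the Bockstein image of $a/p$, which is the image of $-c$.

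\emph{Flexibility.} Suppose that $[g]$ is annihilated by all homoclinic pairs. Write $g=\sum_\chi g_\chi$ as a finite sum of locally constant complex eigenfunctions for $\cU$. Translation acts freely on the non-trivial characters of $\cU$. After adding a complex coboundary, we may assume that at most one character from each orbit occurs. For finitely supported $u$, the function
\[
\xi\mapsto\sum_v\sum_\chi\bigl(T^vg_\chi(u\xi)-T^vg_\chi(\xi)\bigr)
\]
is zero. It is a finite sum of eigenfunctions with distinct characters, so each term is zero. As $u$ is arbitrary, $g_\chi=0$ for $\chi\ne1$. Hence $[g]$ is torsion modulo $H^2(\Omega_X)$, and $\tilde X$ is flexible modulo $H^2(\Omega_X)$ by Lemma~\ref{lem:homoclinic}.

Next we show that moves lift. Let $\cP$ be so fine that $T^wf\in\Z^{\cP}$ for $w\in B_{r+1}$, and let $\cR$ record the $\cP$-atom and the values of $a$ on the edges of $B_r$. Given a $\cP$-charge, choose a move $(x,\omega)$ whose charge is $p$ times as large, and a point $(x,a)\in\tilde X$. The $2$-cochain $f(\omega_v)-f(\varphi^vx)$ has finite support and sum zero modulo $p$. So there is a cochain $a'$, equal to $a$ outside a finite set, whose coboundary is $f(\omega_v)$ modulo $p$. If $y\in\omega_v\cap\varphi_i^{-1}\omega_{v+e_i}$, then $f(\varphi^wy)=f(\omega_{v+w})$ for $w\in B_{r+1}$, by \eqref{eq:adm}. Hence the restriction of $a'$ to $v+B_{r+1}$, translated to the origin, extends to a point of $\tilde X$ over $y$. Thus $v\mapsto(\omega_v,a'|_{v+B_r})$ is admissible. By Lemma~\ref{lem:trans}, $\tilde X$ is flexible modulo $G$.

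\emph{Minimality.} Let $\E$ be averaging over $\cU$. Let $\mathcal S$ consist of the maps $\psi(\xi)=u^\xi\xi$, where $u^\xi(v)=u(\varphi^v\xi)$ for some $u\in C(\tilde X,\Z/p)$. Condition \eqref{eq:approx} is proved as in Lemma~\ref{lem:cover}, with a uniformly distributed element of $(\Z/p)^{B_n}$ acting on $\xi$ in place of the random signs. Indeed, for a fixed function $g$ there is $r$ such that, for $v\in B_{n-r}$, the resulting value of $T^vg$ depends only on the random entries in $v+B_r$ and has mean $\E g(\varphi^vx)$.

For $\psi\in\mathcal S$ we have $\tilde a\circ\psi=\tilde a+d\tilde u+pb$ with integer-valued $\tilde u$ and $b$. Therefore $\psi^*c=c$. So the statements about cohomology pass to the system $X'=\tilde X^\flat$ given by Lemma~\ref{lem:minimal}.
\end{proof}

\begin{theorem}\label{thm:realize}
Let $Y$ be a free minimal system. Let $D$ be a countable abelian group containing $H^2(\Omega_Y)$, and let $\rho_D:D\to\Aff(M(Y))$ be a homomorphism with dense range which extends $\rho$. Then there is a free minimal Cantor system $X$ with $H^1(\Omega_X)\cong H^1(\Omega_Y)$ and
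\[
\bigl(H^2(\Omega_X),[1],M(X),\rho\bigr)\cong\bigl(D,[1],M(Y),\rho_D\bigr).
\]
\end{theorem}

\begin{proof}
Put $G=H^2(\Omega_Y)$. The inverse limit of a tower of tight extensions is tight. It is flexible modulo $G$ if every stage is, since each of its partitions comes from a finite stage.

Write $D$ as the union of a chain $G=D_0\subset D_1\subset\cdots$, possibly finite, in which each $D_{k+1}/D_k$ is infinite cyclic or of prime order. We construct tight extensions $Y\leftarrow X_0\leftarrow X_1\leftarrow\cdots$, all flexible modulo $G$, and compatible embeddings $D_k\subset H^2(\Omega_{X_k})$ with torsion free quotient, on which $\rho=\rho_D$.

Lemma~\ref{lem:cover} gives $X_0$. Let $D_{k+1}=D_k+\Z g$. If $g$ has infinite order modulo $D_k$, apply Lemma~\ref{lem:split} with $\theta=\rho_D(g)$. If it has order $p$, apply Lemma~\ref{lem:root} with $[f]=pg$. In both cases, sending $g$ to the new class $c$ extends the embedding, and
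\[
(H^2(\Omega_{X_k})+\Z c)/D_{k+1}\cong H^2(\Omega_{X_k})/D_k .
\]
So $H^2(\Omega_{X_{k+1}})/D_{k+1}$ is torsion free. In the limit we obtain a system whose second cohomology $H$ contains $D$, with $H/D$ torsion free.

Next we make the quotient divisible. Suppose that $p$ is prime and $[f]\notin pH+D$, and apply Lemma~\ref{lem:root}. The quotient by $D$ remains torsion free. Indeed, if $h+jc$ is torsion modulo $D$, with $h\in H$ and $0\le j<p$, then $ph+j[f]\in D$. This forces $j=0$ and $h\in D$. Repeat this countably many times, so that each prime and each class appearing at any stage is eventually treated. The inverse limit satisfies the hypotheses of Proposition~\ref{prop:reduce}, which gives $X$.
\end{proof}

\section{Crossed products with finitely generated $K$-theory}\label{sec:fg}

To apply Theorem~\ref{thm:realize} we need systems $Y$ with large $H^1$ and small $H^2$. We build them from $\Z$-actions, for which $\Omega$ denotes the mapping torus. We start from the following result of \cite{DPSZ}, which uses the diffeomorphisms of \cite{Win}; see also \cite[Theorem 6.1 and the proof of Corollary 6.4]{DPS}.

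\begin{theorem}[Deeley--Putnam--Strung]\label{thm:point}
For every $r\ge1$ there is an infinite compact metric space with the \v{C}ech cohomology of a point which admits a minimal homeomorphism with exactly $r$ ergodic invariant probability measures.
\end{theorem}

\begin{lemma}\label{lem:circle}
Let $\zeta$ be a minimal homeomorphism of an infinite compact metric space $Z$ with finitely many ergodic measures. Let $Z'\to Z$ be a principal $\T$-bundle and $S$ a bundle automorphism covering $\zeta$. There is $f\in C(Z,\R)$, with integral zero for all invariant measures, such that $S_f=S\circ e^{2\pi if}$ is minimal and each $\zeta$-invariant measure has a unique $S_f$-invariant lift.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the Banach space of functions with all integrals zero. It suffices to find $f\in\mathcal B$ such that all $S_f$-invariant measures are $\T$-invariant, since they then have full support. Let $h\in C(Z')$ satisfy $h(\lambda z')=\lambda^kh(z')$ for $\lambda\in\T$, with $k\ne0$, and let $\epsilon>0$. The set of $f$ such that $|\int h\,d\nu|<\epsilon$ for all $S_f$-invariant $\nu$ is open. By Baire's theorem we only need to show that it is dense.

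Fix $f$. Conjugation by $e^{2\pi ig}$ changes $f$ to $f+g\circ\zeta-g$. So we need $g\in C(Z,\R)$ with $\|g\circ\zeta-g\|$ small and $|\int e^{2\pi ikg}h\,d\nu|<\epsilon$ for all ergodic $S_f$-invariant $\nu$. Two ergodic measures with the same image have generic points in a common fibre, so they differ by an element of $\T$. Thus there are finitely many $\nu$ up to $\T$. Choose a small $\eta>0$ so that $e^{\pm2\pi ik\eta}$ is an eigenvalue for none of them. By the mean ergodic theorem there is $n$ with
\[
\Bigl\|\frac1n\sum_{j<n}e^{\pm2\pi ikj\eta}\,h\circ S_f^j\Bigr\|_{L^2(\nu)}<\frac\epsilon3
\]
for both signs and all ergodic $\nu$.

Fix $z_0\in Z$ and put $g(z)=\eta\min_{j\in\Z}\bigl(|j|+R\operatorname{dist}(\zeta^jz,z_0)\bigr)$. This function is continuous and $\|g\circ\zeta-g\|\le\eta$. By minimality, for large $R$ the minimum is attained only at visits to a prescribed small neighbourhood of $z_0$. These visits can be made arbitrarily far apart. Between two consecutive visits, $j\mapsto g(\zeta^jz)$ is the minimum of two affine functions of slopes $\pm\eta$. So it is affine of slope $\pm\eta$ on $\{0,\dots,n\}$, except for $z$ in a set of uniformly small measure. Averaging $e^{2\pi ikg}h$ over $n$ steps of $S_f$ now gives the required bound.
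\end{proof}

\begin{theorem}\label{thm:exist}
Let $\Delta$ be a finite-dimensional simplex and $D$ a countable abelian group. Let $\rho_D:D\to\Aff(\Delta)$ be a homomorphism with dense range, and let $u\in D$ satisfy $\rho_D(u)=1$. For every integer $n$ with $2\le n\le\rank D+1$, there is a free minimal Cantor system $X$ with $H^1(\Omega_X)\cong\Z^n$ and
\[
\bigl(H^2(\Omega_X),[1],M(X),\rho\bigr)\cong(D,u,\Delta,\rho_D).
\]
\end{theorem}

\begin{proof}
Choose independent elements $u,g_1,\dots,g_{n-2}$ of $D$. Start with a homeomorphism from Theorem~\ref{thm:point} whose simplex of invariant measures is $\Delta$. Its mapping torus has the cohomology of a circle.

Form $n-2$ successive skew products $(z,\lambda)\mapsto(\zeta z,e^{2\pi if_j(z)}\lambda)$ with fibre $\T$, where $f_j$ is a real function with $\int f_j\,d\mu=\rho_D(g_j)(\mu)$ for $\mu\in\Delta$. By Lemma~\ref{lem:circle}, we can choose each $f_j$ so that the skew product is minimal with simplex $\Delta$. The map $[(z,\lambda),t]\mapsto\lambda e^{2\pi itf_j(z)}$, $0\le t\le1$, trivializes the new mapping torus as a circle bundle over the old one. Let $a_j$ be its class in $H^1$. The last mapping torus has the cohomology of a torus, and $\gamma_1,a_1,\dots,a_{n-2}$ is a basis of $H^1$.

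We now remove $H^2$. Suppose that the current mapping torus $\Omega$ has $H^2$ free of finite rank, and let $c$ be an element of a basis. Let $\Omega'\to\Omega$ be the principal $\T$-bundle with Euler class $c$. It is the mapping torus of a bundle automorphism, and multiplying this automorphism by $e^{2\pi if}$ does not change the bundle $\Omega'$. By Lemma~\ref{lem:circle} we may assume that it is minimal with simplex $\Delta$. The Gysin sequence gives $H^1(\Omega')=H^1(\Omega)$ and an exact sequence
\[
0\to H^2(\Omega)/\Z c\to H^2(\Omega')\to H^1(\Omega).
\]
So $H^2(\Omega')$ is again free of finite rank, and it contains $H^2(\Omega)/\Z c$ as a direct summand. After finitely many such steps all of $H^2(\Omega)$ maps to zero. Continue in this way and pass to the inverse limit. We obtain a minimal homeomorphism of an infinite space $Y_1$ with simplex $\Delta$, with the same $H^1$, and with $H^2(\Omega_{Y_1})=0$.

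Let $Y_2$ be given by Theorem~\ref{thm:point} with $r=1$, and let $\Z^2$ act on $Y=Y_1\times Y_2$ coordinatewise. This system is free and minimal, and $M(Y)=\Delta$ because $Y_2$ is uniquely ergodic. By the K\"unneth formula, $H^1(\Omega_Y)\cong\Z^n$, and $H^2(\Omega_Y)$ is free on $[1]$ and the classes $a_j\cup\gamma_2$.

On a totally disconnected extension of $Y$, the $j$th circle coordinate has the form $e^{2\pi ih}$ with $h$ real and continuous. There $a_j$ is represented by the integer cocycle $(f_j,0)-dh$. Hence $\rho(a_j\cup\gamma_2)(\mu)=\int f_j\,d\mu=\rho_D(g_j)(\mu)$. Embed $H^2(\Omega_Y)$ in $D$ by $[1]\mapsto u$ and $a_j\cup\gamma_2\mapsto g_j$, and apply Theorem~\ref{thm:realize}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $A$ be a classifiable \Cs-algebra with finitely generated $K$-theory. There is a free minimal action of $\Z^2$ on the Cantor set $X$ with $A\cong C(X)\rtimes\Z^2$ if and only if
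\begin{enumerate}
\item $A$ is stably finite and has real rank zero;
\item $K_0(A)=\Z\oplus D$, where $[1]\in D$ and all traces vanish on the first summand;
\item $K_1(A)$ is free abelian and $2\le\rank K_1(A)\le\rank K_0(A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{prop:Ell} and Theorem~\ref{thm:ineq}. Conversely, by (1) and (2), the finitely generated group $D$ has dense image in $\Aff(T(A))$. So $T(A)$ is a finite-dimensional simplex. Apply Theorem~\ref{thm:exist} with $n=\rank K_1(A)$. By Proposition~\ref{prop:Ell} and Theorem~\ref{thm:class}, the resulting crossed product is isomorphic to $A$.
\end{proof}

\begin{corollary}
The pairs of finitely generated groups which occur as $(K_0,K_1)$ of the crossed product of a free minimal Cantor $\Z^2$-system are exactly the pairs $(\Z^{r_0}\oplus F,\ \Z^{r_1})$ with $F$ finite, $r_0\ge3$ and $2\le r_1\le r_0$.
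\end{corollary}

\begin{proof}
A finitely generated abelian group has a dense homomorphic image in $\R$ if and only if its rank is at least two. Now use Proposition~\ref{prop:Ell} and Theorems~\ref{thm:ineq} and~\ref{thm:exist}.
\end{proof}

\section{Crossed products from number fields}\label{sec:fields}

We finish by showing that the first inequality of Theorem~\ref{thm:ineq} is also sharp. In particular, the finiteness assumption in the second cannot be dropped.

\begin{theorem}\label{thm:ranks}
Let $r_0$ be finite. There is a free minimal Cantor system whose crossed product has $\rank K_0=r_0$ and $\rank K_1=r_1$ if and only if $2\le r_1\le2r_0-2$.
\end{theorem}

\begin{proof}
Put $m=r_0-1$ and $n=r_1$. Necessity follows from Proposition~\ref{prop:Ell} and Theorem~\ref{thm:ineq}. If $2\le n\le m+1$, apply Theorem~\ref{thm:exist} to $D=\Q^m$, with $\Delta$ a point and $\rho_D$ the first coordinate.

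Suppose that $m+2\le n\le2m$. Let $K\subset\R$ be a number field of degree $m$, and let $V\subset K$ be a $\Q$-subspace of dimension $n-m$ containing $1$. Put $L=K\oplus V\subset\R^2$. Choose a $\Q$-basis of $L$ beginning with $e_1,e_2$. The group $L_\Z$ which it generates is dense in $\R^2$. The determinant is a surjection $\Lambda^2_\Q L\to K$, so it identifies $K^*$ with a subspace of $\Lambda^2L^*$. Let $\mathfrak g$ be the quotient of the free Lie algebra on $L^*$ over $\Q$ by the ideal generated by $K^*$. It is graded. The two coordinates on $L$ are elements $\xi_1,\xi_2\in L^*\otimes\R$, and $\xi_1\wedge\xi_2$ is the determinant, which lies in $K^*\otimes\R$. Hence $\xi_1$ and $\xi_2$ commute in $\mathfrak g\otimes\R$.

Let $\mathfrak g_k$ be the quotient of $\mathfrak g$ by its terms of degree greater than $k$, and let $N_k$ be the simply connected Lie group of $\mathfrak g_k\otimes\R$. The exponentials of the dual basis of $L^*$ generate a lattice $\Gamma_k\subset N_k$. Let $v\in\R^2$ act on
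\[
\Omega=\varprojlim N_k/\Gamma_k
\]
by left translation by $\exp(v_1\xi_1+v_2\xi_2)$.

The torus $N_1/\Gamma_1$ has character group $L_\Z$. The action on it is free, because $L_\Z$ is dense. The flow in any direction which is orthogonal to no non-zero element of $L_\Z$ is minimal on this torus. A nilflow is minimal and uniquely ergodic as soon as it is minimal on the maximal torus quotient \cite{AGH}. So the action on $\Omega$ is free, minimal and uniquely ergodic. The characters $e_1,e_2$ give an equivariant map $\Omega\to\R^2/\Z^2$. Thus $\Omega$ is the suspension of a free, minimal, uniquely ergodic system $Y$.

By Nomizu's theorem \cite{Nom}, the real cohomology of $N_k/\Gamma_k$ is that of $\mathfrak g_k\otimes\R$. Passing to the limit, $H^j(\Omega)\otimes\R$ is the graded dual of $H_j(\mathfrak g\otimes\R)$. We have $H_1(\mathfrak g)=L^*$, and Hopf's formula gives $H_2(\mathfrak g)=K^*$. Hence $H^1(\Omega)$ has rank $n$ and $H^2(\Omega)$ has rank $m$.

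Let $D$ be the divisible hull of $H^2(\Omega)$, which is countable and of rank $m$. The homomorphism $\rho:H^2(\Omega)\to\R$ extends to $D$, and the range of the extension contains $\Q$. Theorem~\ref{thm:realize} and Proposition~\ref{prop:Ell} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADRS} E.~Akkermans, Y.~Don, J.~Rosenberg, and C.~L. Schochet. Relating diffraction and spectral data of aperiodic tilings: towards a Bloch theorem. \emph{J. Geom. Phys.}, 165:104217, 2021.

\bibitem{AP} J.~E. Anderson and I.~F. Putnam. Topological invariants for substitution tilings and their associated \Cs-algebras. \emph{Ergodic Theory Dynam. Systems}, 18:509--537, 1998.

\bibitem{AGH} L.~Auslander, L.~Green, and F.~Hahn. \emph{Flows on homogeneous spaces}. Annals of Mathematics Studies 53, Princeton University Press, 1963.

\bibitem{CGSTW} J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, and S.~White. Classifying $^*$-homomorphisms I: unital simple nuclear \Cs-algebras. arXiv:2307.06480.

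\bibitem{Chai} C.-L. Chai. A rigidity result for $p$-divisible formal groups. \emph{Asian J. Math.}, 12:193--202, 2008.

\bibitem{CS06} A.~Clark and L.~Sadun. When shape matters: deformations of tiling spaces. \emph{Ergodic Theory Dynam. Systems}, 26:69--86, 2006.

\bibitem{CS17} A.~Clark and L.~Sadun. Small cocycles, fine torus fibrations, and a $\Z^2$ subshift with neither. \emph{Ann. Henri Poincar\'e}, 18:2301--2326, 2017.

\bibitem{CP} M.~I. Cortez and S.~Petite. Invariant measures and orbit equivalence for generalized Toeplitz subshifts. \emph{Groups Geom. Dyn.}, 8:1007--1045, 2014.

\bibitem{DPSZ} R.~J. Deeley, I.~F. Putnam, and K.~R. Strung. Constructing minimal homeomorphisms on point-like spaces and a dynamical presentation of the Jiang--Su algebra. \emph{J. Reine Angew. Math.}, 742:241--261, 2018.

\bibitem{DPS} R.~J. Deeley, I.~F. Putnam, and K.~R. Strung. Classifiable \Cs-algebras from minimal $\Z$-actions and their orbit-breaking subalgebras. arXiv:2012.10947.

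\bibitem{EGLN} G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu. On the classification of simple amenable \Cs-algebras with finite decomposition rank, II. arXiv:1507.03437.

\bibitem{GMPS} T.~Giordano, H.~Matui, I.~F. Putnam, and C.~F. Skau. Orbit equivalence for Cantor minimal $\Z^2$-systems. \emph{J. Amer. Math. Soc.}, 21:863--892, 2008.

\bibitem{GPS} T.~Giordano, I.~F. Putnam, and C.~F. Skau. $\Z^d$-odometers and cohomology. \emph{Groups Geom. Dyn.}, 13:909--938, 2019.

\bibitem{GW} S.~Glasner and B.~Weiss. On the construction of minimal skew products. \emph{Israel J. Math.}, 34:321--336, 1979.

\bibitem{GLN} G.~Gong, H.~Lin, and Z.~Niu. Classification of finite simple amenable $\mathcal Z$-stable \Cs-algebras. arXiv:1501.00135.

\bibitem{GL} M.~Green and R.~Lazarsfeld. Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville. \emph{Invent. Math.}, 90:389--407, 1987.

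\bibitem{HPS} R.~H. Herman, I.~F. Putnam, and C.~F. Skau. Ordered Bratteli diagrams, dimension groups and topological dynamics. \emph{Internat. J. Math.}, 3:827--864, 1992.

\bibitem{IR} N.~A. Ivanov and A.~I. Raad. Every classifiable stably finite \Cs-algebra has an untwisted \'etale groupoid model. arXiv:2611.16079.

\bibitem{Kap} I.~Kaplansky. The Weierstrass theorem in fields with valuations. \emph{Proc. Amer. Math. Soc.}, 1:356--357, 1950.

\bibitem{Kas} G.~G. Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.}, 91:147--201, 1988.

\bibitem{KP} J.~Kellendonk and I.~F. Putnam. The Ruelle--Sullivan map for actions of $\R^n$. \emph{Math. Ann.}, 334:693--711, 2006.

\bibitem{Li} X.~Li. Every classifiable simple \Cs-algebra has a Cartan subalgebra. \emph{Invent. Math.}, 219:653--699, 2020.

\bibitem{LRT} J.~Liu, J.~Rosenberg, and R.~Trevi\~no. New results on tilings via cup products and Chern characters on tiling spaces. arXiv:2409.18789.

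\bibitem{Mat08} H.~Matui. Torsion in coinvariants of certain Cantor minimal systems. \emph{Trans. Amer. Math. Soc.}, 360:4913--4928, 2008.

\bibitem{Mat12} H.~Matui. Homology and topological full groups of \'etale groupoids on totally disconnected spaces. \emph{Proc. Lond. Math. Soc.}, 104:27--56, 2012.

\bibitem{Nom} K.~Nomizu. On the cohomology of compact homogeneous spaces of nilpotent Lie groups. \emph{Ann. of Math.}, 59:531--538, 1954.

\bibitem{Phi} N.~C. Phillips. Crossed products of the Cantor set by free minimal actions of $\Z^d$. \emph{Comm. Math. Phys.}, 256:1--42, 2005.

\bibitem{Ror} M.~R{\o}rdam. The stable and the real rank of $\mathcal Z$-absorbing \Cs-algebras. \emph{Internat. J. Math.}, 15:1065--1084, 2004.

\bibitem{SW} L.~Sadun and R.~F. Williams. Tiling spaces are Cantor set fiber bundles. \emph{Ergodic Theory Dynam. Systems}, 23:307--316, 2003.

\bibitem{Sch} K.~Schmidt. The cohomology of higher-dimensional shifts of finite type. \emph{Pacific J. Math.}, 170:237--269, 1995.

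\bibitem{Sim} C.~Simpson. Subspaces of moduli spaces of rank one local systems. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 26:361--401, 1993.

\bibitem{Sza} G.~Szab\'o. The Rokhlin dimension of topological $\Z^m$-actions. \emph{Proc. Lond. Math. Soc.}, 110:673--694, 2015.

\bibitem{TWW} A.~Tikuisis, S.~White, and W.~Winter. Quasidiagonality of nuclear \Cs-algebras. \emph{Ann. of Math.}, 185:229--284, 2017.

\bibitem{Win} A.~Windsor. Minimal but not uniquely ergodic diffeomorphisms. In \emph{Smooth ergodic theory and its applications}, Proc. Sympos. Pure Math. 69, pages 809--824. Amer. Math. Soc., 2001.

\end{thebibliography}

\end{document}
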